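\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A note on the reliability at all lead times of ensemble forecasts with structured initial errors in the tropics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reliability of ensemble forecasts is analyzed for a chaotic extratropical model driven by a chaotic tropical one. Among the three perturbation strategies compared numerically by Vannitsem and Duan, only the one using the first tropical Lyapunov vector gave reliable long term forecasts. A more general property is proved here, in any dimension, assuming that the climate is described by a hyperbolic Sinai--Ruelle--Bowen measure. If initial errors of amplitude $\eps$ excite all the unstable directions, then with high probability as $\eps\to0$, the members remain \emph{forever} within $O(\eps)$ of those of an exactly reliable ensemble lying on the attractor. The bias and the gap between potential and actual skill then vanish uniformly in the lead time, as a power of $\eps$ in the uniformly hyperbolic case. All three strategies have this property. Perturbations tangent to the trajectory of the recharge-discharge model do not. At finite amplitude all three strategies are shown to be biased, and a modified one is given whose bias and skill gap are exactly zero for every amplitude and lead time.
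\end{abstract}

\noindent\textbf{Keywords:} ensemble reliability, Lyapunov vectors, ENSO, predictability, shadowing

\section{Introduction}

An ensemble forecast is reliable when the verifying trajectory is statistically interchangeable with its members. The absence of bias, the agreement between spread and error, and the equality of potential and actual skill all follow from this property \cite{Leutbecher,RobertsVitart}. In twin experiments, the usual way of aiming at it is to add a random error to the reference state, and then to perturb the resulting analysis with errors of the same distribution. This ensemble serves as the benchmark for other methods \cite{Demaeyer}. Its members are however off the attractor, while the reference lies on it, so that it is not a perfect ensemble in the sense of Smith \cite{Smith}. Since small differences are amplified exponentially, it is not clear that this defect remains small during the forecast.

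The question is of importance for seasonal-to-decadal prediction, in which slowly evolving tropical errors are transmitted to the extratropics. In a reduced-order tropical--extratropical system, the potential skill was found to exceed the actual skill in the absence of model error \cite{Vannitsem2023}. Vannitsem and Duan \cite{VD} then compared tropical errors along three, two and one Lyapunov vectors. Only the last choice gave a small bias and a nearly reliable ensemble, and they conjectured that the relaxation of the members toward the attractor was responsible for the failure of the others. The opposite ordering of the two skills is obtained with over-dispersive initial ensembles \cite{Mayer,Christiansen}. For chaotic systems these findings are numerical, and in the reliable limiting case of \cite{Christiansen} the reference is itself perturbed off the attractor. On the mathematical side, states near an attractor are known to reproduce its time averages \cite{PughShub}, but this says nothing on the joint behavior of the reference and the members while predictability is being lost. We know of no earlier proof that the usual ensemble is reliable through that stage, whatever the error structure.

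Such a proof is provided in the present work. It will be shown that for small errors the ensemble is shadowed, for all lead times, by a perfect one. The errors need not be aligned with the first Lyapunov vector, nor be tangent to the attractor. They only have to satisfy a transversality condition, which cannot be dropped. The proof borrows from the theory of mixing the idea of coupling trajectories along stable manifolds \cite{Young}, but no mixing assumption is made. An elementary construction is then added which removes entirely the bias that was only reduced in \cite{VD}. All the results are analytical, and no simulation is reported.

Section \ref{sec:model} presents the system and the assumptions on its attractor. The ensembles and their scores are defined in Section \ref{sec:measures}. The results are proved in Section \ref{sec:results} and discussed in Section \ref{sec:conclusions}.

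\section{The tropical--extratropical system}
\label{sec:model}

\subsection{The ENSO module and its coupling with the extratropics}

The tropical state $y=(y_1,y_2,y_3)$ consists of the east--west temperature contrast and of the western anomalies of temperature and thermocline depth. It obeys the recharge-discharge equations \cite{Timmermann,Roberts}
\begin{subequations}\label{enso}
\begin{align}
\dot y_1&=\rho\delta(y_1^2-ay_1)+sy_1\big(y_1+y_2+c-c\tanh(y_1+y_3)\big),\\
\dot y_2&=-\rho\delta(ay_2+y_1^2),\label{enso2}\\
\dot y_3&=\delta(k-y_3-y_1/2),\label{enso3}
\end{align}
\end{subequations}
with positive parameters. For the values used in \cite{VD}, the computed Lyapunov exponents indicate that $\sigma_1>\sigma_2=0>\sigma_3$. The orthonormal backward Lyapunov vectors are denoted by $e_1,e_2,e_3$.

The extratropical state $x$ is forced by $y$ without feedback. In \cite{VD} it is governed by the 36-variable model of \cite{VDDG}, whose detailed form plays no role here. We write $z=(x,y)\in\R^d$ and $\dot z=F(z)$, and denote the flow by $f^t$. The same notation is used for the tropical module alone. The smooth field $F$ is set to zero far from the region visited by the forecasts.

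\subsection{Assumptions on the attractor}
\label{ssec:attractor}

The reference state $Z_0$ is drawn from an invariant probability measure $\mu$, on which the following hypothesis is made.

\begin{itemize}
\item[(H)] The measure $\mu$ is ergodic and compactly supported. It has positive and negative Lyapunov exponents, and its only zero exponent is that of the flow direction. It is a Sinai--Ruelle--Bowen (SRB) measure, that is, it has densities along the unstable manifolds.
\end{itemize}

The tangent space then splits almost everywhere as $E^u\oplus\R F\oplus E^s$. We set $n=\dim E^u$, $E^{cu}=E^u\oplus\R F$ and $E^{cs}=\R F\oplus E^s$, and let $P(z)$ be the projection onto $E^u$ along $E^{cs}$. Three standard facts will be used.

\begin{itemize}
\item[(F1)] One can write $Z_0=\gamma(U)$, where $\gamma$ is a random smooth chart from an open subset of $\R^n$ onto a piece of unstable manifold, and where $U$ has a density $\omega$ given $\gamma$ \cite{LY}.

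\item[(F2)] There are $\kappa>0$ and countably many compact sets $\Lambda$ (Pesin sets), whose union has full measure, with the following properties \cite{BP,PughShub}. Through each $z\in\Lambda$ passes a stable disc of uniform size, tangent to $E^s(z)$ and depending continuously on $z$ in the $C^1$ topology. For $z'$ in this disc and $t\ge0$, with $C$ depending on $\Lambda$,
\begin{gather*}
|f^tz'-f^tz|\le Ce^{-\kappa t}|z'-z|,\\
\|Df^t|_{E^s(z)}\|\le Ce^{-\kappa t},\qquad \|(Df^t|_{E^{cu}(z)})^{-1}\|\le Ce^{\kappa t/2}.
\end{gather*}

\item[(F3)] Let $\Sigma_1,\Sigma_2$ parametrize two smooth discs of dimension $n+1$, passing close to $z\in\Lambda$ and transversal to $E^s(z)$. Near $z$, the stable disc of a point $\Sigma_1(\eta)\in\Lambda$ meets the second disc at a single point $\Sigma_2(H\eta)$. The map $H$ is injective and absolutely continuous, with Jacobian
\begin{equation}\label{jac}
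J=\lim_{m\to\infty}J_m,\qquad J_m(\eta)=\frac{\operatorname{vol}D(f^m\circ\Sigma_1)(\eta)}{\operatorname{vol}D(f^m\circ\Sigma_2)(H\eta)},
\end{equation}
where vol is the volume spanned by the columns. Moreover $|\log J-\log J_m|\le Ce^{-\kappa m}$, with $C$ depending only on $\Lambda$ and on bounds for the curvature and transversality of the discs.
\end{itemize}

Fact (F3) is Pesin's absolute continuity theorem with its distortion estimate, see \cite[Ch.~8]{BP} and \cite[Secs.~4--5]{BY}. It is often stated for nearly parallel discs, a situation reached after a fixed number of iterations.

A consequence of (F1) is that \emph{almost every point of a measurable set $\Lambda$ is a Lebesgue density point of $\Lambda$ within its centre-unstable disc}, the disc swept by its local unstable manifold under the flow. Indeed, Lebesgue's theorem applied to $\{(u,\tau):f^\tau\gamma(u)\in\Lambda\}$ gives this property almost surely at $f^\tau Z_0$ for almost every $\tau$, and $f^\tau Z_0$ has law $\mu$.

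On a uniformly hyperbolic attractor \cite{BR}, $\Lambda$ may be taken to be the whole attractor, which contains its centre-unstable discs. The projection $P$ is then H\"older continuous and the unstable densities are smooth. By a partition of unity, the charts in (F1) can be defined with uniform bounds on the ball of radius 2, with $\omega$ supported in the unit ball and $\E\|\nabla\omega\|_1<\infty$.

\section{Measures of predictability and experimental setup}
\label{sec:measures}

\subsection{Experimental setup}

Let $\xi_0,\xi_1,\dots$ be independent vectors of $\R^r$, independent of $(\gamma,U)$, with a common even and compactly supported density $p$. The error structure is a measurable $d\times r$ matrix $B(z)$. The analysis is $Z_0+\eps B(Z_0)\xi_0$, and the $M\ge2$ members start from
\begin{equation}\label{ens}
Z_i=Z_0+\eps B(Z_0)(\xi_0+\xi_i),\qquad i=1,\dots,M.
\end{equation}
This is how we formalize the protocol of \cite{VD}, see also \cite{Demaeyer}. There the components of $\xi_i$ are independent and uniform, and $B$ is block diagonal. The extratropical block is a small nonzero multiple of the identity. The tropical block is one of the three matrices
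\begin{equation}\label{three}
B_j=j^{-1/2}(e_1,\dots,e_j),\qquad j=1,2,3,
\end{equation}
which give the same initial mean square error.

The condition that will matter is the transversality of the errors to $E^{cs}$:
\begin{itemize}
\item[(T)] For almost every $z$, the matrix $P(z)B(z)$ maps $\R^r$ onto $E^u(z)$.
\end{itemize}
Under (T), the matrix $G(u)=D\gamma(u)^{-1}(PB)(\gamma(u))$ has rank $n$. It expresses the projected error in the chart $\gamma$.

We speak of the \emph{uniform case} when the attractor is uniformly hyperbolic, $B$ is H\"older continuous and satisfies (T) everywhere on it, and $p$ has bounded variation. The last condition holds for the uniform density on a cube.

\subsection{Scores and perfect ensembles}

Let $\varphi$ be a bounded Lipschitz observable with nonzero variance under $\mu$, for instance the first barotropic mode, truncated far from the attractor. Put $\varphi_i(t)=\varphi(f^tZ_i)$, and let $\bar\varphi$ be the mean over $i=1,\dots,M$. Three defects of reliability are considered:
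\begin{itemize}
\item the bias, $\E\bar\varphi-\E\varphi_0$;
\item the spread--error gap, $\mathrm{MSE}-(1+1/M)\,\mathrm{Spread}^2$, where $\mathrm{MSE}=\E(\bar\varphi-\varphi_0)^2$ and $\mathrm{Spread}^2=\E\sum_{i\ge1}(\varphi_i-\bar\varphi)^2/(M-1)$;
\item the skill gap, that is, the potential minus the actual skill. These are the correlations of the mean of members $2,\dots,M$ with $\varphi_1$ and with $\varphi_0$, respectively. The verifying member is left out of the mean, as in \cite{RobertsVitart}.
\end{itemize}

An ensemble $Z_1^*,\dots,Z_M^*$ is called \emph{perfect} if $Z_0,Z_1^*,\dots,Z_M^*$ are independent and identically distributed given some information $\mathcal I$. Its bias and skill gap vanish by symmetry. So does its spread--error gap, because
\begin{equation}\label{perfect}
\mathrm{Spread}^2=\E\operatorname{Var}(\varphi_0\mid\mathcal I),\qquad \mathrm{MSE}=(1+1/M)\,\E\operatorname{Var}(\varphi_0\mid\mathcal I).
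\end{equation}

Averaged scores can hide a lack of reliability, so we compare entire trajectories, using
\[
\mathcal D(z,z')=\sup_{t\ge0}|f^tz-f^tz'|.
\]
The ensemble \eqref{ens} is called \emph{asymptotically perfect} if, for each $\eps$, it can be realized jointly with a perfect ensemble having the same reference, in such a way that
\begin{equation}\label{ap}
\lim_{K\to\infty}\ \limsup_{\eps\to0}\ \PP\Big(\max_{1\le i\le M}\mathcal D(Z_i,Z_i^*)>K\eps\Big)=0 .
\end{equation}
The departure from a perfect ensemble then never exceeds the order of the initial error, however much the forecast errors have grown.

\section{Predictability in the coupled system}
\label{sec:results}

\subsection{Error evolution}

An error and its projection on the unstable manifold do not in general produce trajectories that stay close, since nonlinear terms are eventually amplified. We first show that they do so \emph{in distribution}. An elementary estimate is needed, in which $\|q\|_{BV}$ is the sum of the $L^1$ norm and the total variation.

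\begin{lemma}\label{lem:bv}
Let $q\in L^1(\R^N)$. Let $H:\Omega\subset\R^N\to\R^N$ be injective and absolutely continuous with Jacobian $J$, and suppose that $|H\eta-\eta|\le\beta$ and $|J-1|\le\beta\le1$. Then $\int_\Omega|q-(q\circ H)J|$ tends to zero with $\beta$, uniformly in $H$ and $\Omega$. It is at most $C\beta\|q\|_{BV}$ if $q$ has bounded variation.
\end{lemma}

\begin{proof}
By a change of variables, replacing $q$ by $q'$ alters the integral by at most $2\|q-q'\|_1$. It is thus enough to treat $q$ of bounded variation. Its mollification $q'$ at scale $\beta$ satisfies $\|q-q'\|_1\le\beta\|q\|_{BV}$. For $q'$, the integral is at most
\[
\beta\|q\|_1+2\beta\int\sup_{|\eta'-\eta|\le\beta}|\nabla q'(\eta')|\,d\eta\le C\beta\|q\|_{BV}.\qedhere
\]
\end{proof}

In what follows $\alpha$ is a positive exponent, which may be decreased finitely many times.

\begin{lemma}\label{lem:shadow}
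Assume (H) and (T). For almost every $(\gamma,u)$, with $z=\gamma(u)$, the following holds. If $\zeta\in\R^r$ has a density supported in a ball of radius $R$, there is for each $\eps$ a vector $\tilde\zeta$ with the same law such that
\[
\PP\Big(\mathcal D\big(z+\eps B(z)\zeta,\ \gamma(u+\eps G(u)\tilde\zeta)\big)>K\eps\Big)\to0\qquad(\eps\to0),
\]
where $K=K(\gamma,u,R)$ is finite. In the uniform case, $K$ does not depend on $(\gamma,u)$, and the probability is at most $C\eps^\alpha$ times the $BV$ norm of the density of $\zeta$.
\end{lemma}

\begin{proof}
We may assume that $z$ is a density point of a Pesin set $\Lambda$ within its centre-unstable disc. Constants depend on $(\gamma,u,R)$, and only on $R$ in the uniform case.

\emph{Two transversal discs.} Decompose the error as
\[
B\zeta=PB\zeta+\chi(\zeta)F(z)+S\zeta,\qquad S\zeta\in E^s(z),
\]
with $\chi$ and $S$ linear. Write $\zeta=w+\nu$, with $\nu\in\ker PB$ and $w$ in the orthogonal complement, which has dimension $n$ by (T). We condition on $\nu$, so that $w$ has a density. We also draw an auxiliary time $\tau$ uniformly in $[0,1]$, and call $q$ the density of $\eta=(w,\tau)$. Define
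\[
\Sigma_1(\eta)=f^{\eps\tau}\gamma(u+\eps Gw),\qquad
\Sigma_2(\eta)=f^{\eps\tau-\eps\chi(w+\nu)}\big(z+\eps B(w+\nu)\big).
\]
The map $L\eta=PBw+\tau F(z)$ is an isomorphism onto $E^{cu}(z)$. For bounded $\eta$,
\begin{equation}\label{discs}
\Sigma_1=z+\eps L\eta+O(\eps^2),\qquad \Sigma_2=z+\eps L\eta+\eps S(w+\nu)+O(\eps^2),
\end{equation}
and these expansions can be differentiated in $\eta$. In the variable $\eps\eta$, both maps parametrize discs of fixed size and bounded curvature, uniformly transversal to $E^s(z)$.

Let $\Omega_\eps$ be the set of $\eta$ with $|\eta|\le R+1$ and $\Sigma_1(\eta)\in\Lambda$. For small $\eps$, (F3) defines $H$ on $\Omega_\eps$, and $H\eta=O(1)$ by transversality. Since $z$ is a density point, $\int_{\Omega_\eps}q\to1$. In the uniform case this integral equals one.

\emph{The map $H$ is close to the identity.} Let $\lambda$ be a sufficiently large constant, depending on the $C^2$ norms of $f^{\pm1}$, and set $m=\lfloor\log(1/\eps)/(2\lambda)\rfloor$. By (F2), the images of $\Sigma_1(\eta)$ and $\Sigma_2(H\eta)$ under $f^m$ differ by $O(\eps e^{-\kappa m})$. By Taylor's formula at $z$ and \eqref{discs}, the same difference is
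\[
\eps Df^m(z)L(H\eta-\eta)+O(\eps e^{-\kappa m})+O(\eps^2e^{\lambda m}),
\]
where the middle term comes from the component in $E^s(z)$. Inverting $Df^m$ on $E^{cu}(z)$, with $\lambda$ large enough to absorb the factor $e^{\kappa m/2}$ in the last term, we get
\[
|H\eta-\eta|\le C(e^{-\kappa m/2}+\eps e^{\lambda m})\le C\eps^\alpha .
\]

\emph{Its Jacobian is close to one.} In \eqref{jac}, replace the two derivatives by $\eps Df^m(z)L$ and $\eps Df^m(z)(L+S)$, where $S$ acts on $w$. This changes $\log J_m$ by $O(\eps e^{\lambda m})$. The second matrix is the first one multiplied on the left by $I+R_m$, where
\[
R_m=Df^mS\,(Df^mL)^{-1}
\]
is defined on $E^{cu}(f^mz)$. By (F2), $\|R_m\|\le Ce^{-\kappa m/2}$. With the convergence rate in (F3), this gives $|\log J|\le C(e^{-\kappa m/2}+\eps e^{\lambda m})\le C\eps^\alpha$.

\emph{Coupling.} Consider the measure with density $\min\{q,(q\circ H)J\}$ on $\Omega_\eps$. Both this measure and its image under $H$ are dominated by $q$. There are therefore two vectors $\tilde\eta=(\tilde w,\tilde\tau)$ and $\eta$, each of density $q$, such that $\tilde\eta\in\Omega_\eps$ and $\eta=H\tilde\eta$ except with probability at most
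\[
1-\int_{\Omega_\eps}q+\int_{\Omega_\eps}|q-(q\circ H)J| .
\]
By Lemma \ref{lem:bv} this tends to zero, and it is at most $C\eps^\alpha\|q\|_{BV}$ in the uniform case.

When $\eta=H\tilde\eta$, the points $\Sigma_1(\tilde\eta)$ and $\Sigma_2(\eta)$ lie on one stable disc, so their distance $\mathcal D$ is $O(\eps)$. With $\tilde\zeta=\tilde w+\nu$, they differ from the two points of the statement by time shifts of size $O(\eps)$. Such shifts are harmless, as $\mathcal D(z',f^\tau z')\le|\tau|\sup|F|$. It remains to average over $\nu$. In general we use dominated convergence. In the uniform case we use the fact that the mean variation of the conditional densities is at most the variation of the joint density.
\end{proof}

\subsection{Long-term reliability of the ensemble forecasts}

We now come to the main result. It applies to any smooth flow, and in particular to the full coupled system with chaotic extratropics.

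\begin{theorem}\label{thm:main}
Under (H) and (T), the ensemble \eqref{ens} is asymptotically perfect, and the perfect ensemble which shadows it depends on $B$ only through $PB$. In the uniform case there are constants $K,C,\alpha>0$ such that, for each member and all small $\eps$,
\[
\PP\Big(\sup_{t\ge0}|f^tZ_i-f^tZ_i^*|>K\eps\Big)\le C\eps^\alpha .
\]
\end{theorem}

\begin{proof}
\emph{The perfect ensemble.} Put $W=G(U)\xi_0$ and $V=U+\eps W$, so that $V$ is the projected analysis in the chart $\gamma$. Draw $U_1^*,\dots,U_M^*$ independently from the conditional law of $U$ given $\mathcal I=(\gamma,V)$. The ensemble $Z_i^*=\gamma(U_i^*)$ is perfect by construction, and involves $B$ only through $PB$.

\emph{Projection of the members.} Condition on $(\gamma,U,\xi_0)$ and apply Lemma \ref{lem:shadow} to $\zeta=\xi_0+\xi_i$. We obtain $\tilde\xi_i$ of density $p$ such that
\[
\tilde U_i=V+\eps G(U)\tilde\xi_i
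\]
satisfies $\mathcal D(Z_i,\gamma(\tilde U_i))\le K(\gamma,U)\eps$ with probability tending to one. The exceptional probability is $O(\eps^\alpha)$ in the uniform case. It remains to show that $\tilde U_i$ and $U_i^*$ have nearly the same conditional law.

\emph{Comparison of the two laws.} Fix $\gamma$. Let $g_u$ be the density of $G(u)\xi_0$, which exists by (T) and is even. Where $G(u)$ is not defined or not of rank $n$, take any fixed density for $g_u$. The pairs $(U,W)$ and $(V,W)$ have the respective densities
\[
h(u,w)=\omega(u)g_u(w),\qquad h_\eps(v,w)=h(v-\eps w,w).
\]
The density of $V$ is $\omega_\eps(v)=\int h_\eps(v,w)\,dw$, and $\|\omega_\eps-\omega\|_1\le\|h_\eps-h\|_1$.

Given $(U,\xi_0)$, the vector $(V-\tilde U_i)/\eps$ has density $g_U$, by evenness. The vector $(V-U_i^*)/\eps$ has density $h_\eps(V,\cdot)/\omega_\eps(V)$. Their mean distance satisfies
\begin{align}
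\E\Big\|g_U-\frac{h_\eps(V,\cdot)}{\omega_\eps(V)}\Big\|_1
&\le\E\|g_U-g_V\|_1+\iint|\omega_\eps(v)g_v(w)-h_\eps(v,w)|\,dv\,dw\notag\\
&\le\iint h(u,w)\,\|g_{u+\eps w}-g_u\|_1\,du\,dw+2\|h_\eps-h\|_1 .\label{tv}
\end{align}
The map $u\mapsto g_u$ is bounded and measurable with values in $L^1$, so its translates converge to it locally in measure. The first term thus tends to zero by dominated convergence. The second term tends to zero for continuous compactly supported $h$. It does so for every integrable $h$ by approximation, because $(v,w)\mapsto(v-\eps w,w)$ preserves volume. Both terms are bounded, so the convergence survives averaging over $\gamma$.

A maximal coupling now gives $U_i^*=\tilde U_i$ with probability tending to one. We carry out the two couplings independently for each $i$, conditionally on $(\gamma,U,\xi_0)$, which preserves the law of each ensemble. As $K(\gamma,U)$ is almost surely finite, \eqref{ap} follows.

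\emph{The rate in the uniform case.} Here $G$ is H\"older continuous and has a bounded right inverse. Hence $G(u')=G(u)T$ for a matrix $T$ with $\|T-I\|\le C|u'-u|^\alpha$. Lemma \ref{lem:bv}, applied to $p$ and $T^{-1}$ on a fixed ball, gives
\[
\|g_{u'}-g_u\|_1\le C|u'-u|^\alpha .
\]
Also $|W|\le R$ for a constant $R$. The first term of \eqref{tv} is therefore $O(\eps^\alpha)$.

For the second, put $N_w(b)=\int|h(v-b,w)-h(v,w)|\,dv$. Averaging the inequality $N_w(\eps w)\le N_w(b)+N_w(\eps w-b)$ over $|b|\le R\eps$ bounds $N_w(\eps w)$ by $2^{n+1}$ times the mean of $N_w$ over the ball of radius $2R\eps$. After integration in $w$,
\[
\|h_\eps-h\|_1\le2^{n+1}\sup_{|b|\le2R\eps}\int N_w(b)\,dw\le C\big(\eps\|\nabla\omega\|_1+\eps^\alpha\big).
\]
The average over $\gamma$ is $O(\eps^\alpha)$.
\end{proof}

\begin{corollary}\label{cor}
Under (H) and (T), the bias, the spread--error gap and the skill gap tend to zero as $\eps\to0$, uniformly over $t\ge0$. In the uniform case they are $O(\eps^\alpha)$, uniformly over $t\ge0$.
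\end{corollary}

\begin{proof}
At every lead time, the first and second moments of $(\varphi_0,\dots,\varphi_M)$ differ from those of the perfect ensemble by at most $C\,\E\min\{1,\mathcal D(Z_1,Z_1^*)\}$. This is $o(1)$ in general and $O(\eps^\alpha)$ in the uniform case. In a perfect ensemble the members have nonnegative covariances, so a mean of $M-1$ of them has variance at least $\operatorname{Var}_\mu\varphi/(M-1)$. The denominators of the correlations are thus bounded away from zero, uniformly in $t$.
\end{proof}

\subsection{Comparison of the perturbation strategies}

Suppose that the tropical module has a single positive exponent. Then the three strategies \eqref{three} satisfy (T) in the coupled system. Indeed, the projection $(x,y)\mapsto y$ commutes with the dynamics, so it sends $E^u$ and $E^{cs}$ into their tropical counterparts. Being onto, it maps $E^{cs}$ onto the tropical centre-stable plane. The range of $B$ contains $e_1$ and all the extratropical directions, and so spans $\R^d$ together with $E^{cs}$. Under (H), all three ensembles are thus asymptotically perfect, and the skill gaps found in \cite{VD} are effects of the finite amplitude of the errors.

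Theorem \ref{thm:main} also identifies what distinguishes the strategies. In the rest of this subsection we consider the tropical module alone, assuming (H) for it. Then $P=e_1\ell^{\mathsf T}$, where the adjoint Lyapunov vector $\ell$ is orthogonal to $E^{cs}$ and $\ell\cdot e_1=1$. The structures $B_j$ and $PB_j$ are shadowed by the same perfect ensemble. Each strategy is therefore equivalent, for all lead times, to a perturbation along $e_1$ alone, of effective amplitude $\eps_j=\eps|B_j^{\mathsf T}\ell|$ in the root mean square sense.

Let $\theta$ be the angle between $e_1$ and the line $\R F$, and $\Theta\le\theta$ the angle between $e_1$ and the plane $E^{cs}$. The vector $\ell$ has length $1/\sin\Theta$. Its orthogonal projection on $E^{cu}=\operatorname{span}(e_1,e_2)$ is orthogonal to $F$ and has length $1/\sin\theta$. Hence
\begin{equation}\label{eff}
\eps_1=\eps,\qquad \eps_2=\frac{\eps}{\sqrt2\,\sin\theta},\qquad \eps_3=\frac{\eps}{\sqrt3\,\sin\Theta}.
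\end{equation}
Perturbing along the most unstable direction gives the \emph{smallest} effective error exactly where $\sin^2\theta<1/2$ and $\sin^2\Theta<1/3$, in particular wherever $\theta\le35^\circ$. The role of the adjoint vector in linear error growth is classical \cite{Farrell,Trevisan}. What Theorem \ref{thm:main} adds is that the equivalence persists through the nonlinear stage.

A fourth strategy, along the tangent to the trajectory, showed no visible bias in \cite{VD}. It violates (T), and the conclusion of Theorem \ref{thm:main} fails for it.

\begin{theorem}\label{thm:tangent}
Assume (H) for the model \eqref{enso}, and take $B=F/|F|$. At the lead time $t=\lfloor5\log(1/\eps)/(4\sigma_1)\rfloor$, almost surely as $\eps\to0$,
\begin{equation}\label{side}
f^tZ_i-f^tZ_0=(\xi_0+\xi_i)^2\,v_\eps+O(\eps),\qquad |v_\eps|=\eps^{3/4+o(1)},
\end{equation}
where the vector $v_\eps$ does not depend on $i$. All the members thus lie on the same side of the reference, and the ensemble is not asymptotically perfect.
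\end{theorem}

\begin{proof}
Put $A=DF\,F$ and $Q=D^2F(F,F)$.

\emph{The acceleration $A$ has an unstable component almost everywhere.} Suppose that $\ell\cdot A=0$ on a set of positive measure. By Lebesgue's theorem along orbits, almost every point of this set returns to it at arbitrarily small positive times. For a solution of the adjoint equation $\dot\ell=-DF^{\mathsf T}\ell$, one has $\frac{d}{dt}(\ell\cdot A)=\ell\cdot Q$. So $\ell$ is orthogonal to $F$, $A$ and $Q$ at these points, and $\Delta=\det(F,A,Q)$ vanishes there.

The function $\Delta$ computed from \eqref{enso} is analytic. On the curve $F_2=F_3=0$ we have $A_3=-\delta F_1/2$, $Q_2=-2\rho\delta F_1^2$ and $Q_3=0$, so that
\[
\Delta=-\rho\delta^2F_1^4,\qquad F_1=-sy_1^3/a+O(y_1^2)\quad(y_1\to\infty).
\]
Hence $\Delta\not\equiv0$. Its zeros are covered by countably many smooth surfaces, one of which must have positive measure.

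At almost every point of that surface, the tangent plane contains $E^{cu}$, by the density property of Section \ref{ssec:attractor}. It also contains $E^s$. Indeed $\mu$ has entropy $\sigma_1>0$, so its conditional measures on stable curves have no atoms \cite{LY}, and almost every point of the surface is accumulated by others along its stable curve. A plane cannot contain both spaces. Therefore $\ell\cdot A\ne0$, and $|Df^tA|=e^{\sigma_1t+o(t)}$ almost everywhere.

\emph{Growth of the second-order error.} Put $\tau_i=\eps(\xi_0+\xi_i)/|F(Z_0)|$. By Taylor's formula,
\[
Z_i=f^{\tau_i}(Z_0+w),\qquad w=-\tfrac12\tau_i^2A(Z_0)+O(\eps^3).
\]
The time shift contributes $O(\eps)$ at all lead times. Let $w_m=f^m(Z_0+w)-f^mZ_0$, so that
\[
w_m=Df^m(Z_0)w+\sum_{j<m}Df^{m-j-1}(f^{j+1}Z_0)\,O(|w_j|^2).
\]
By Lyapunov regularity, $\|Df^{m-j}(f^jZ_0)\|\le C_\eps e^{\sigma_1(m-j)}$ for $0\le j\le m\le t$, with $C_\eps=\eps^{-o(1)}$. If $|w_j|\le2C_\eps e^{\sigma_1j}|w|$ for $j<m$, the sum is $O(C_\eps^3e^{2\sigma_1m}|w|^2)$. Since $e^{\sigma_1t}|w|=O(\eps^{3/4})$, the assumed bound propagates up to $m=t$, where the sum is at most $\eps^{3/2-o(1)}$. The cubic part of $w$ contributes at most $\eps^{7/4-o(1)}$. This proves \eqref{side} with $v_\eps=-\eps^2Df^tA/(2|F|^2)$, evaluated at $Z_0$.

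\emph{No perfect ensemble shadows the forecast.} The numbers $0$, $(\xi_0+\xi_1)^2$ and $(\xi_0+\xi_2)^2$ are almost surely distinct. If \eqref{ap} held, then by \eqref{side} the triangle $f^tZ_0,f^tZ_1^*,f^tZ_2^*$ would be obtuse at one of its last two vertices, with probability tending to one. But the vertices are exchangeable and at most one angle is obtuse, so this probability is at most $2/3$.
\end{proof}

\subsection{Errors of finite amplitude}

For a given $\eps$, none of the three strategies is free of bias, including the one recommended in \cite{VD}.

\begin{proposition}\label{prop}
In the model \eqref{enso} with $\sigma_1>0$, for each $B_j$ and each $\eps>0$, the bias $b(t)$ of the variable $y_2$ satisfies $b(0)=0$ and
\[
b'(0)=-2\rho\delta\eps^2\,\E\big[(B_j\xi_0)_1^2\big]<0 .
\]
\end{proposition}

\begin{proof}
Given $Z_0$, the error $\eps B_j(\xi_0+\xi_i)$ has zero mean, so averaging \eqref{enso2} gives the formula. The expectation could vanish only if the first component of $e_1$ were zero almost everywhere. The linearizations of \eqref{enso2} and \eqref{enso3} would then make the other two components of $Df^te_1$ decay, in contradiction with $\sigma_1>0$.
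\end{proof}

Two changes to the strategy $B_1$ remove the bias entirely. The errors are made to follow the unstable curve instead of its tangent, and the members are weighted by the inverse of the past stretching. The ingredients are known, namely perturbing in the past as in breeding \cite{Toth}, and conditioning the climate on the analysis \cite{Smith}. Their combination is exact after a finite spin-up, and (H) is not needed.

\begin{enumerate}
\item The reference comes from a spin-up of any length $t_0$. At time $-t_0$, its tropical state $Y$ is drawn from a density $\omega_0$, and its extratropical state independently from any fixed law.

\item Fix a unit vector $e$ and write $Y=Y^\perp+Ue$, with $Y^\perp\perp e$. The tropical flow carries the line $Y^\perp+ue$ to a curve $\Gamma(u)$ at time $0$, with arclength $l(u)$. Its tangent $\Gamma'(u)$ is the usual finite-time approximation of the first Lyapunov direction. The analysis consists of this curve and the position $V=l(U)+\eps\xi_0$ on it, where $\xi_0$ is now scalar.

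\item For each member, draw $U_i$ independently from the density proportional to
\begin{equation}\label{weights}
\omega_0(Y^\perp+ue)\;p\big((V-l(u))/\eps\big).
\end{equation}
Start the coupled model at time $-t_0$ from $Y^\perp+U_ie$ and from a new independent draw of the extratropical state.
\end{enumerate}

In terms of arclength, \eqref{weights} is the usual error distribution around the analysis, multiplied by $\omega_0/|\Gamma'|$. Only the three-variable model and its tangent linear model are needed to compute it.

\begin{theorem}\label{thm:exact}
For every $\eps>0$, every $t_0$ and every extratropical model, this ensemble is perfect. Its bias, spread--error gap and skill gap are zero at all lead times. Its MSE equals $1+1/M$ times the smallest MSE of any forecast based on the same analysis.
\end{theorem}

\begin{proof}
The joint density of $(Y^\perp,U,V)$ is $\eps^{-1}$ times the expression \eqref{weights}. So \eqref{weights}, once normalized, is the density of $U$ given $\mathcal I=(Y^\perp,V)$. The full states of the reference and of the members at time $-t_0$ are therefore independent and identically distributed given $\mathcal I$. They remain so under the flow. The last claim follows from \eqref{perfect}, since $\E\operatorname{Var}(\varphi_0\mid\mathcal I)$ is the smallest MSE of a function of $\mathcal I$.
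\end{proof}

The weights cannot be omitted. Without them, the law of the arclength of a member would be that of the reference convolved twice with the error law. These two laws differ, because the characteristic function of $p$ has modulus less than one away from the origin. Note also that this scheme does not use the initial extratropical state, and so addresses only the predictability inherited from the tropics.

\section{Conclusions}
\label{sec:conclusions}

The influence of the initial error structure on ensemble reliability has been analyzed for a class of systems modeled on the tropical--extratropical system of \cite{VD}. The main findings are the following.
\begin{itemize}
\item For small errors, reliability over the whole time range is not specific to the first Lyapunov vector. Under (H), every error structure transversal to the centre-stable space gives an ensemble which is shadowed forever by a perfect one.
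\item At this order, the error structure acts only through its projection on the unstable space. In the tropical module the three strategies differ through this projection alone, whose amplitudes are given by \eqref{eff}.
\item A small bias does not guarantee reliability. Errors tangent to the tropical trajectory eventually place all the members on one side of the reference.
\item At finite amplitude, perturbing along the first Lyapunov vector leaves a bias. Following the unstable curve with the weights \eqref{weights} removes it, and makes the potential and actual skills equal.
\end{itemize}

For data assimilation, this means that the size of a tropical analysis error is best measured with the adjoint vector $\ell$. It also means that aligning the errors with the unstable direction is not sufficient for exact reliability, since the variation of the climatological density along that direction must be accounted for.

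Some limitations should be kept in mind. Hypothesis (H) is customary for chaotic attractors, but we have not proved it for the models of Section \ref{sec:model}. Theorem \ref{thm:main} gives no rate outside the uniform case, and does not predict the size of the biases at the amplitude used in \cite{VD}. Finally, Eq.~\eqref{eff} suggests that the smaller MSE obtained there with the first Lyapunov vector reflects a small angle between this vector and the flow. These angles have not been computed here, and evaluating them along the ENSO attractor would be a direct test of this interpretation.

\end{document}
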